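\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{mydef}{Definition}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\W}{\mathcal W}

\title{Families without $s$-matchings:\\ a short proof for a fixed remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kupavskii and Sokolov found the maximum size of a family of subsets of $[ms+c]$ with no $s$ pairwise disjoint members, and all shifted extremal families, for $m,c\ge 1$ and $s\ge s_0(m,c)$. We give a short proof of their theorem and of its stability version. The only tool is shifting; in particular, no case of the Erd\H os Matching Conjecture is used.
\end{abstract}

\section{Introduction}

Our notation is standard: $[a,b]$ is the set of integers $x$ with $a\le x\le b$, and $[b]=[1,b]$, so that $[0]=\emptyset$. The families of all subsets and of all $k$-element subsets of $X$ are $2^X$ and $\binom Xk$. An \emph{$s$-matching} consists of $s$ distinct pairwise disjoint sets, and $\nu(\F)$ is the largest $s$ for which $\F$ contains one. The Erd\H os--Kleitman problem asks for
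\[
e(n,s):=\max\bigl\{|\F|:\F\subset 2^{[n]},\ \nu(\F)<s\bigr\}.
\]

Kleitman \cite{Kl} solved it for $n\equiv 0,-1\pmod s$. Write $n=ms+c$. Frankl and Kupavskii \cite{FK} treated remainders $c$ close to $s$, and Kupavskii and Sokolov \cite{KS1} settled the range $n\le 3s$. For small $c$ the relevant constructions are
\begin{align*}
\Q&:=\{F\subset[n]: |F|+|F\cap[ms-c-1]|\ge 2m\},\\
\W&:=\{F\subset[n]: |F\cap[ms-1]|\ge m\}.
\end{align*}
They are called $\Q(m,s,s-c)$ and $\W(m,s,s-c)$ in \cite{KS2}, where the following theorem was proved. (Shifted families are defined in Section~\ref{s.overview}.)

\begin{theorem}[Kupavskii and Sokolov \cite{KS2}]\label{t.main}
Let $m,c\ge1$ and $n=ms+c$, where $s\ge s_0(m,c)$. Then $e(n,s)=|\Q|$. The shifted extremal families are exactly $\Q$ if $c\ge2$, and exactly $\Q$ and $\W$ if $c=1$.
\end{theorem}

The proof in \cite{KS2} rests on Frankl's theorem \cite{F17} that the Erd\H os Matching Conjecture holds for almost perfect matchings. It combines this theorem with a case analysis on a deletion number, two constructions of random matchings, and a second application of the resulting bound to exclude sets of size $m-1$. Later, for $m\ge3$, Chi and Wang \cite{CW} showed that $\Q$ is extremal whenever $\beta(m)\le c\le\alpha(m)\sqrt s$ and $s$ is large. Their argument is longer and uses a minimum degree condition for perfect matchings in hypergraphs. Very recently, Chi, Kupavskii, Sokolov and Wang \cite{CKSW} solved the problem for $m\ge3$, all remainders and $s\ge s_0(m)$. For bounded $c$ they rely on Theorem~\ref{t.main}.

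The purpose of this note is to prove Theorem~\ref{t.main} directly, by two counts of missing sets and one explicit matching. The argument is the same for all $m\ge1$. In asymptotic statements $m$ and $c$ are constants and $s\to\infty$. For $m=1$, all error terms $O(s^{m-2})$ below are zero.

\section{Extremal families}

Put $\overline{\F}:=2^{[n]}\setminus\F$, and call the members of $\overline\F$ \emph{missing}. The facts in the next lemma appear in \cite{KS2}; we include a proof for completeness.

\begin{lemma}\label{l.families}
Neither $\Q$ nor $\W$ contains an $s$-matching, and
\[
|\overline\Q|=(2c+2)\binom n{m-1}+O(s^{m-2}),\qquad
|\overline\W|=2^{c+1}\binom n{m-1}+O(s^{m-2}).
\]
If $c=1$, then $|\Q|=|\W|$.
\end{lemma}

\begin{proof}
Summing the defining inequality over an $s$-matching would give $2ms-1\ge 2ms$ for $\Q$, and $ms-1\ge ms$ for $\W$.

A set with $x$ elements in $[ms-c-1]=[n-2c-1]$ and $y$ elements in $[n-2c,n]$ lies outside $\Q$ if and only if
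\begin{equation}\label{eq.xy}
2x+y\le 2m-1.
\end{equation}
The case $x=m-1$, $y\le1$ gives $(2c+2)\binom{n-2c-1}{m-1}$ sets, and smaller values of $x$ give $O(s^{m-2})$ sets. Also, $|\overline\W|=2^{c+1}\sum_{x<m}\binom{ms-1}x$.

Let $c=1$. Fix $X\subset[n-3]$ and count the sets $Y\subset[n-2,n]$ for which $X\cup Y$ is in the family. For both $\Q$ and $\W$ there are eight if $|X|\ge m$, and none if $|X|\le m-2$. If $|X|=m-1$, the respective conditions are $|Y|\ge2$ and $n-2\in Y$, and each holds for four sets $Y$.
\end{proof}

\section{Overview of the proof}\label{s.overview}

A set $\{a_1<\dots<a_k\}$ \emph{can be shifted} to $\{b_1<\dots<b_k\}$ if $b_i\le a_i$ for every $i$. A family is \emph{shifted} if, along with each member, it contains all sets to which that member can be shifted. Clearly, $\Q$ and $\W$ are shifted. We use one standard fact \cite{F87}: for every $\F\subset2^{[n]}$ there is a shifted $\F'\subset2^{[n]}$ with $|\F'|=|\F|$ and $\nu(\F')\le\nu(\F)$.

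We look at $\F$ through a set $T$ consisting of a constant number of the last elements of $[n]$. A subset of $T$ is good if adding any $m-1$ very small elements to it gives a member of $\F$, and bad otherwise. By shiftedness, each bad set accounts for about $\binom n{m-1}$ missing sets, so a family as large as $\Q$ has at most $2c+2$ bad sets. On the other hand, disjoint good sets extend to large matchings in $\F$. Both statements are proved in Section~\ref{s.missing}. In Section~\ref{s.proof} we deduce that, unless $\F\subset\W$, the bad sets are precisely $\emptyset$ and the last $2c+1$ singletons. This forces $\F\subset\Q$.

From \cite{KS2} we keep the plan of proving a stability statement for $|\overline\F|$, and the shape of the matchings: one given set is completed by $m$-sets and by $(m+1)$-sets having two elements near $n$. Describing a shifted family through a few coordinates is in the spirit of the junta approximations of Frankl and Kupavskii \cite{FKj}, although we need none of their results.

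\section{Missing sets and matchings}\label{s.missing}

Put
\[
t:=(2c+3)m^{m-1},\qquad T:=[n-t+1,n],\qquad U:=[(m-1)s],
\]
and assume that $s\ge 2t$. Then $T$ is disjoint from $U$ and from $[mt]$. Note also that $t\ge m$ and $[n-2c-2,n]\subset T$. Define
\[
M:=\min\left\{(2c+3)\binom{n-t-mt}{m-1},\ \ t\binom{s+c-t}{m-1}\right\}.
\]
The value of $t$ is chosen so that the two expressions have the same leading term:
\begin{equation}\label{eq.M}
M=(2c+3)\binom n{m-1}+O(s^{m-2}).
\end{equation}
In this section, $\F\subset2^{[n]}$ is a shifted family with $\nu(\F)<s$ and $|\overline\F|<M$.

\begin{mydef}
A set $A\subset T$, possibly empty, is \emph{good} if $A\cup B\in\F$ for all $B\in\binom{[mt]}{m-1}$, and \emph{bad} otherwise. A \emph{piece} is either a nonempty good set or a singleton outside $T$.
\end{mydef}

Since $\F$ is shifted, if a good set can be shifted to $A\subset T$, then $A$ is good as well. In particular, if $\{a\}$ is good, then all singletons in $[a]$ are pieces. We use these facts without further mention.

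\begin{lemma}\label{l.count}
{\rm(a)} There are at most $2c+2$ bad sets.

{\rm(b)} If $B\in\binom U{m-1}$ and $x\in[n-t]\setminus B$, then $B\cup\{x\}\in\F$.
\end{lemma}

\begin{proof}
(a) Let $A$ be bad, so that $A\cup B$ is missing for some $B\in\binom{[mt]}{m-1}$. For every $B'\in\binom{[mt+1,n-t]}{m-1}$, the set $A\cup B'$ can be shifted to $A\cup B$, and is therefore missing. Thus at least $\binom{n-t-mt}{m-1}$ missing sets meet $T$ exactly in $A$. With $2c+3$ bad sets we would have $|\overline\F|\ge M$.

(b) The $m-1$ smallest elements of $B\cup\{x\}$ lie in $U$, and the largest is at most $n-t$. So every set made of $m-1$ elements of $[n-t]\setminus U$ and one element of $T$ can be shifted to $B\cup\{x\}$. There are $t\binom{s+c-t}{m-1}\ge M$ such sets, so one of them is in $\F$. Hence $B\cup\{x\}\in\F$.
\end{proof}

\begin{lemma}\label{l.matching}
If $F\in\F$ and $|F\setminus T|\le m-1$, then $[n]\setminus F$ does not contain $m(s-1)$ pairwise disjoint pieces.
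\end{lemma}

\begin{proof}
Suppose that it does. Cut the first $(m-1)(s-1)$ elements of $[n]\setminus F$, in increasing order, into blocks $B_1,\dots,B_{s-1}$ of size $m-1$. (For $m=1$ the blocks are empty.) Since $|F\cap U|\le m-1$, we have
\[
B_i\subset[(m-1)(i+1)]\subset U.
\]
At most $(m-1)(s-1)$ of the given pieces meet a block, so some $s-1$ of them, say $A_1,\dots,A_{s-1}$, avoid all blocks. Number them so that those contained in $T$ come first.

If $A_i\subset T$, then $i\le |T|=t$, and so $B_i\subset[(m-1)(t+1)]\subset[mt]$. As $A_i$ is good, $A_i\cup B_i\in\F$. Otherwise $A_i$ is a singleton outside $T$, and $A_i\cup B_i\in\F$ by Lemma~\ref{l.count}(b). Thus $F$ and the $s-1$ nonempty sets $A_i\cup B_i$ form an $s$-matching in $\F$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.proof}

We prove the following explicit form of the stability theorem of \cite{KS2}.

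\begin{theorem}\label{t.stability}
Let $m,c\ge1$, $s\ge2t$ and $n=ms+c$. If $\F\subset2^{[n]}$ is shifted, $\nu(\F)<s$ and $|\overline\F|<M$, then $\F\subset\Q$ or $\F\subset\W$.
\end{theorem}

Let us first derive Theorem~\ref{t.main}. A shifted extremal family exists; let $\F$ be any such family. For large $s$, Lemma~\ref{l.families} and \eqref{eq.M} give $|\overline\F|\le|\overline\Q|<M$. By Theorem~\ref{t.stability} and maximality, $\F=\Q$ or $\F=\W$. For $c=1$ these two families have the same size, so both are extremal. For $c\ge2$ we have $2^{c+1}>2c+2$, so $|\W|<|\Q|$ when $s$ is large.

\begin{proof}[Proof of Theorem~\ref{t.stability}]
Assume that $\F\not\subset\W$. We identify the bad sets in three steps, and then show that $\F\subset\Q$.

\medskip\noindent
\emph{Step 1: the $c+2$ singletons in $[n-c-1,n]$ are bad.}
Take $F\in\F\setminus\W$. It has at most $m-1$ elements in $[ms-1]=[n-c-1]$, and in particular $|F\setminus T|\le m-1$. If $\{n-c-1\}$ were good, the singletons in $[ms-1]\setminus F$ would be at least $m(s-1)$ disjoint pieces, contrary to Lemma~\ref{l.matching}. So this singleton is bad, and hence so are all later ones.

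\medskip\noindent
\emph{Step 2: the empty set is bad.}
The singleton $\{n-2c-2\}$ is good, since otherwise there would be $2c+3$ bad singletons, contrary to Lemma~\ref{l.count}(a). The pair $\{n-c-1,n\}$ is also good: otherwise the $c+1$ pairs $\{x,n\}$ with $n-c-1\le x<n$ would be bad, and with Step~1 we would again have $2c+3$ bad sets. Hence the singletons in $[m,n-2c-2]$ and the pairs
\[
\{n-c-1-i,\ n-i\},\qquad 0\le i\le c,
\]
are pieces. They are pairwise disjoint, they avoid $[m-1]$, and there are $n-c-m=m(s-1)$ of them. By Lemma~\ref{l.matching}, $[m-1]\notin\F$. So $\emptyset$ is bad.

\medskip\noindent
\emph{Step 3: the $2c+1$ singletons in $[n-2c,n]$ are bad.}
We now know $c+3$ bad sets of size at most one. Therefore $\{n-c,n\}$ is good, as otherwise the $c$ pairs $\{x,n\}$ with $n-c\le x<n$ would bring the count to $2c+3$. Suppose that $\{n-2c\}$ is good. Then $F:=[m-1]\cup\{n-2c\}$ belongs to $\F$, while the singletons in $[m,n-2c-1]$ and the pairs
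\[
\{n-c-i,\ n-i\},\qquad 0\le i\le c-1,
\]
are $m(s-1)$ disjoint pieces avoiding $F$. This contradicts Lemma~\ref{l.matching}. So $\{n-2c\}$ and all later singletons are bad.

\medskip\noindent
\emph{Step 4: $\F\subset\Q$.}
Steps 2 and 3 give $2c+2$ bad sets, so by Lemma~\ref{l.count}(a) all other subsets of $T$ are good. In particular, every singleton in $[n-2c-1]$ and every pair in $[n-2c,n]$ is a piece. Suppose that $F\in\F\setminus\Q$ has $x$ elements in the first interval and $y$ in the second. By \eqref{eq.xy}, we have $|F\setminus T|\le x\le m-1$ and $2c+1-y\ge2(c+1-m+x)$. Thus $[n]\setminus F$ contains
\[
(n-2c-1-x)+\left\lfloor\frac{2c+1-y}2\right\rfloor\ \ge\ n-c-m\ =\ m(s-1)
\]
disjoint pieces, which contradicts Lemma~\ref{l.matching}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CKSW} C. Chi, A. Kupavskii, G. Sokolov and Y. Wang, \emph{Solution of the Erd\H os--Kleitman matching problem for large matchings}, arXiv:2612.09792 (2026).

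\bibitem{CW} C. Chi and Y. Wang, \emph{Extremal families for the Erd\H os--Kleitman problem: the missing constructions}, arXiv:2607.25611 (2026).

\bibitem{F87} P. Frankl, \emph{The shifting technique in extremal set theory}, in: Surveys in Combinatorics 1987, London Math. Soc. Lecture Note Ser. 123, Cambridge Univ. Press, 1987, 81--110.

\bibitem{F17} P. Frankl, \emph{Proof of the Erd\H os matching conjecture in a new range}, Israel J. Math. 222 (2017), 421--430.

\bibitem{FK} P. Frankl and A. Kupavskii, \emph{Families with no $s$ pairwise disjoint sets}, J. London Math. Soc. 95 (2017), 875--894.

\bibitem{FKj} P. Frankl and A. Kupavskii, \emph{Simple juntas for shifted families}, Discrete Analysis 2020:14, 18 pp.

\bibitem{Kl} D. J. Kleitman, \emph{Maximal number of subsets of a finite set no $k$ of which are pairwise disjoint}, J. Combin. Theory 5 (1968), 157--163.

\bibitem{KS1} A. Kupavskii and G. Sokolov, \emph{A complete solution of the Erd\H os--Kleitman matching problem for $n\le 3s$}, arXiv:2511.21628 (2025).

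\bibitem{KS2} A. Kupavskii and G. Sokolov, \emph{Families without $s$-matchings: the other end}, arXiv:2605.00996 (2026).

\end{thebibliography}
\end{document}
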